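\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Sharp bounds for the rigidity of linearly constrained frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson, Nixon and Tanigawa characterised the generic rigidity of frameworks in $\R^d$ whose vertices are confined to affine subspaces of dimension $t$, provided that $d\geq 2t-1$. For $d\geq 3$ we give a characterisation whenever $d\geq 2t-2$. It consists of a count and an explicit finite list of forbidden subgraphs, and we show that no such list exists when $d\leq 2t-3$. For graphs of large girth we prove that the count alone suffices in the whole range $d>t$. We also confirm their conjecture on global rigidity.
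\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework in $\R^d$ places the vertices of a simple graph at points of $\R^d$ and treats the edges as bars of fixed length. For generic placements, rigidity is a property of the graph, but no good combinatorial description of it is known when $d\geq 3$. More can be said if each joint must also slide in an affine subspace. We ask how few of these extra constraints are needed. Throughout the paper $d\geq 3$ and $D=\binom{d+1}{2}$.

A \emph{looped simple graph} $G=(V,E,L)$ consists of a simple graph $(V,E)$ and a set $L$ of loops, with any number allowed at each vertex. A \emph{linearly constrained framework} $(G,p,q)$ has a position $p_v\in\R^d$ for each vertex and a normal vector $q_\ell\in\R^d$ for each loop. It is \emph{generic} if the coordinates of $(p,q)$ are algebraically independent over $\mathbb Q$. Its \emph{rigidity matrix} is the coefficient matrix of the equations
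\[
(p_u-p_v)\cdot(\dot p_u-\dot p_v)=0\quad(uv\in E),\qquad q_\ell\cdot\dot p_v=0\quad(\ell\mbox{ a loop at }v),
\]
whose solutions $\dot p$ are the \emph{(infinitesimal) motions}. We call $G$ \emph{independent} if the generic rigidity matrix has independent rows, and \emph{rigid} if it has rank $d|V|$. Let $i(X)$ count the edges and loops induced by $X\subseteq V$. Then $G$ is \emph{$k$-sparse} if $i(X)\leq k|X|$ for all $X$, and \emph{$k$-tight} if also $i(V)=k|V|$. Adding $k$ loops at each vertex of $G$ gives the graph $G^{[k]}$.

The planar problem was solved by Streinu and Theran \cite{ST}. Cruickshank, Guler, Jackson and Nixon \cite{CGJN} characterised the rigidity of $G^{[d-t]}$ in $\R^d$ for $d\geq\max\{2t,t(t-1)\}$. The range $d\geq 2t-1$ is covered by the following theorem of Jackson, Nixon and Tanigawa.

\begin{thm}[\cite{JNT}]\label{thm:JNT}
A looped simple graph with at least $\lfloor d/2\rfloor$ loops at each vertex is independent in $\R^d$ if and only if it is $d$-sparse and contains no $K_{d+2}$.
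\end{thm}

Deniz, Guler and Nixon \cite{DGN} recently derived the rank function under the same hypothesis, and we know of no characterisation with fewer loops. Going further brings in new obstructions, which we now describe.

A \emph{clique tree} is either a complete graph on at least $d+2$ vertices, or the union of two clique trees whose common vertices form a set $J$ which is a clique in both and has $2\leq|J|\leq d-1$. Its \emph{blocks} $X$ are its maximal cliques, and its \emph{hinges} are the sets $J$ used to build it, counted with multiplicity. For a clique tree $T$ put
\begin{align*}
\val(T)&=\sum_X(d|X|-D)-\sum_J\binom{|J|}{2},\\
w(T)&=(d-2)\sum_X(|X|-d-1)+\sum_J(|J|-2)(d+1-|J|).
\end{align*}
Let $\cF_d$ consist of $K_{d+2,d+2}$ together with the spanning subgraphs with $\val(T)+1$ edges of the clique trees $T$ with $w(T)\leq 2d$. This family is finite. When $d\geq 7$ only three clique trees qualify, and a graph is $\cF_d$-free precisely when it contains none of the following four graphs:
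\begin{itemize}
\item $K_{d+2}$;
\item $K_{d+3}$ with two disjoint edges deleted;
\item two copies of $K_{d+2}$ glued along an edge, with that edge deleted;
\item $K_{d+2,d+2}$.
\end{itemize}

Our main result, Theorem \ref{thm:main}, states that \emph{a graph with at least $\lfloor (d-1)/2\rfloor$ loops at each vertex is independent if and only if it is $d$-sparse and $\cF_d$-free}. This saves one loop per vertex in every even dimension. In $\R^4$, for example, a single loop per vertex is enough. The bound is sharp in every dimension, even or odd: with fewer loops no finite list of forbidden subgraphs works (Theorem \ref{thm:sharp}).

Two further results need only one loop per vertex, whatever the dimension. For graphs of large girth, independence is equivalent to $d$-sparsity (Theorem \ref{thm:girth}). Redundant rigidity characterises global rigidity (Theorem \ref{thm:global}), as was conjectured in \cite{JNT} for $\lfloor d/2\rfloor$ loops.

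The proofs rest on two results about bar-joint frameworks. Corollary \ref{cor:mad} characterises independence for graphs of maximum average degree at most $d+2$. It extends the theorems of Jackson and Jord\'an \cite{JJ} on graphs of maximum degree at most $d+2$ which are not $(d+2)$-regular, and of Monks and Nixon \cite{MN} on $5$-regular graphs in $\R^3$; see \cite{GGJN} for earlier work on small circuits. Theorem \ref{thm:pingirth} shows that graphs of large girth with maximum average degree bounded away from $2d$ from below are independent. Peled \cite{Pel} had determined the rank of regular graphs of large girth up to an error $o(|V|)$, and had proved independence for Erd\H{o}s--R\'enyi graphs below the $d$-orientability threshold.

\section{Pinned independence}

In this section and the next, graphs are simple. The terms independent, circuit, rank $r$ and closure $\cl$ refer to the generic bar-joint rigidity matroid $\cR_d$, and rigid means rigid as a bar-joint framework. We use these standard facts, see \cite{Whi}. The graph $K_{d+2}$ is a circuit. A graph on $n\geq d$ vertices has rank at most $dn-D$, with equality exactly when it is rigid. Two rigid graphs with $d$ common vertices have a rigid union. Independence is preserved by adding a vertex of degree at most $d$, and by \emph{$1$-extension}, which replaces an edge $xy$ by a new vertex joined to $x$, $y$ and $d-1$ other vertices.

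Let $F$ be a graph and $P\subseteq V(F)$. Vertices in $P$ are \emph{pinned} and the others are \emph{free}. The matrix $R^{pin}(F,P,p)$ is the rigidity matrix with the columns of $P$ and the rows of the edges inside $P$ removed. A \emph{stress} of $(F,P)$ is a dependence $\omega$ among its rows. This means that $\omega$ is in \emph{equilibrium} at each free vertex $v$:
\[
\sum_{u\in N(v)}\omega_{uv}(p_u-p_v)=0.
\]
The pair $(F,P)$ is \emph{pinned independent} if it has no non-zero stress for generic $p$. This property is also preserved by $1$-extensions on edges not inside $P$, the new vertex being free \cite[Lemma 2.1]{JNT}. A minimal pinned dependent pair has a nowhere zero stress, so its free vertices have degree at least $d+1$.

For a set $U$ disjoint from $P$ write $i(U|P)=i(U\cup P)-i(P)$. For real $t$, the pair $(F,P)$ is \emph{$t$-sparse} if $i(U|P)\leq t|U|$ for all such $U$.

We begin by showing that a stress cannot cross a small edge cut, except at a single vertex.

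\begin{lem}\label{lem:cut}
Let $p$ be generic and let $\omega$ be in equilibrium at each vertex of a set $U$. Let $S$ be the set of edges $e$ with exactly one end in $U$ and $\omega_e\neq0$. If $1\leq |S|\leq d+1$, then $S$ is a star with $d+1$ edges.
\end{lem}

\begin{proof}
Put $\hat p_v=(1,p_v)$. Equilibrium at $u$ gives $\sum_x\omega_{ux}\hat p_u\wedge\hat p_x=0$. Summing over $u\in U$ we obtain
\[
\sum_{ux\in S,\ u\in U}\omega_{ux}\,\hat p_u\wedge\hat p_x=0.
\]
Any $d+1$ of the vectors $\hat p_v$ are independent. Hence, for $ux\in S$, no set $Z$ of at most $d-1$ vertices other than $u,x$ meets all the other edges of $S$: factoring out the span of $\hat p(Z)$ would leave a single non-zero term. It follows that $|S|=d+1$, and that if two edges of $S$ share a vertex then all edges of $S$ contain it. So $S$ is a star or a matching. It is not a matching, since $d+1\leq D$ generic decomposable vectors of $\bigwedge^2\R^{d+1}$ are independent.
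\end{proof}

The next lemma says that pinning creates no new dependence in a $\frac{d+2}{2}$-sparse pair.

\begin{lem}\label{lem:pin}
Suppose that $F$ is independent but $(F,P)$ is not pinned independent. Then $2i(U|P)\geq(d+2)|U|+3$ for some set $U$ of free vertices.
\end{lem}

\begin{proof}
Write $\ex_F(U|P)=2i_F(U|P)-(d+2)|U|$. We use induction on the number of free vertices. We may assume that $(F,P)$ is a minimal pinned dependent pair, with stress $\omega$ and set of free vertices $W$.

Suppose first that some $v\in W$ has degree $d+1$ and at most one pinned neighbour. As $F$ is independent and $K_{d+2}$ is not, some pair $xy\subseteq N(v)$ lies outside $\cl(F-v)$. Then $F'=F-v+xy$ is independent, and $(F',P)$ is pinned dependent because $F$ is a $1$-extension of $F'$. Induction gives a non-empty $U_1\subseteq W-v$ with $\ex_{F'}(U_1|P)\geq3$, and so $\ex_F(U_1|P)\geq1$. Since $\omega$ is non-zero on the edges at $v$, the pair $(F,P\cup U_1)$ is pinned dependent. Induction now gives $U_2\subseteq W\setminus U_1$ with $\ex_F(U_2|P\cup U_1)\geq3$. Adding, we get $\ex_F(U_1\cup U_2|P)\geq 4$.

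Otherwise, let $b(u)$ be the number of pinned neighbours of $u\in W$, and let $S$ be the set of edges between $W$ and $P$. Every vertex of $W$ of degree $d+1$ has $b(u)\geq2$, so
\[
\ex_F(W|P)=\sum_{u\in W}(\deg u+b(u)-d-2)\geq\sum_{u\in W}\frac{b(u)}2=\frac{|S|}2.
\]
We are done if $|S|\geq5$. If not, Lemma \ref{lem:cut} shows that $S$ is empty or a star with $d+1$ edges. If $S$ is empty or has a pinned centre, then $\omega$ is in equilibrium everywhere, because the forces it exerts sum to zero. This is impossible as $F$ is independent. So $S$ has a free centre $u$, and $\ex_F(\{u\}|P)=d\geq3$.
\end{proof}

We turn to graphs of large girth, and first show that they have few stresses. Estimating the rank from the local tree structure is the approach of Peled \cite{Pel}. Our proof combines the random signs of Godsil and Gutman \cite{GG} with a determinant bound of the kind used by L\"uck \cite{Luck}.

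\begin{lem}\label{lem:approx}
For each $\Delta$ there is a constant $c=c(d,\Delta)$ with the following property. If $(F,P)$ is $d$-sparse, has girth at least $g\geq 3$, and has $n$ free vertices, all of degree at most $\Delta$, then its generic space of stresses has dimension at most $cn/\log g$.
\end{lem}

\begin{proof}
Discard the edges inside $P$. By Hall's theorem we can assign each edge to one of its free ends so that no vertex receives more than $d$ edges. Let $\Gamma_v$ be the Gram determinant of the vectors $p_v-p_u$, taken over the edges $uv$ assigned to $v$. It is a non-zero polynomial, so if the points $p_u$ are independent and uniform in the unit ball then $\mathbb E\log\Gamma_v\geq-c_1$ for some $c_1=c_1(d)$. Fix $p$ in the unit ball with $\prod_v\Gamma_v\geq e^{-c_1n}$. It is enough to bound the dimension $\nu$ of the space of stresses at this $p$.

Given a sign $\sigma_{e,v}$ for each edge $e$ and free end $v$ of $e$, form $R_\sigma$ from $R^{pin}(F,P,p)$ by multiplying the part of row $e$ in the columns of $v$ by $\sigma_{e,v}$. The eigenvalues of $A_\sigma=R_\sigma R_\sigma^T/(8\Delta)$ lie in $[0,1]$. The trace of $A_\sigma^j$ is a sum over closed walks of length $2j$ in the incidence graph of edges and free vertices. This graph has girth at least $2g$, so for $j<g$ each walk uses every incidence an even number of times, and the trace does not depend on $\sigma$. Comparing with the all-plus signing, we get $\tr(I-A_\sigma)^j\geq\nu$ for all $\sigma$ and all $j<g$.

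Now $\det R_\sigma R_\sigma^T$ is the squared norm of the exterior product of the rows. This product expands as a sum over all assignments of edges to free ends, and different assignments carry different monomials in $\sigma$. For uniformly random $\sigma$ the cross terms have mean zero, so $\mathbb E\det R_\sigma R_\sigma^T\geq\prod_v\Gamma_v$. Choose $\sigma$ for which the determinant is at least its mean. There are at most $dn$ rows, and hence
\[
\nu\log g\leq\sum_{j\geq1}\frac{\tr(I-A_\sigma)^j}{j}=-\log\det A_\sigma\leq c_1n+dn\log(8\Delta).\qedhere
\]
\end{proof}

To obtain an exact result, we show that a single stress would give rise to linearly many stresses in a related pair.

\begin{thm}\label{thm:pingirth}
For every $\varepsilon>0$ there is an integer $g=g(d,\varepsilon)$ such that every $(d-\varepsilon)$-sparse pair $(F,P)$ of girth at least $g$ is pinned independent.
\end{thm}

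\begin{proof}
Put $\delta=\varepsilon/4$, $\Delta=\lceil4d^2/\varepsilon\rceil$ and $h=\lceil2(\Delta^2+1)/\delta\rceil$. We may assume $\varepsilon\leq1$. Let $g\geq h+4$ be large, and suppose that $(F,P)$ is a minimal counterexample, with vertex set $V$, set of free vertices $W$, and nowhere zero stress $\omega$ at a generic $p$.

We use an observation of Connelly \cite{Con}. With the pinned points fixed, the squared edge length map has constant rank near $p$. So the image of its differential is constant along the fibre through $p$, and $\omega$ is a stress at all nearby points of this fibre. The tangent space of the fibre consists of the motions $\dot p$ which vanish on $P$. Differentiating the equilibrium condition, we see that each of them satisfies
\begin{equation}\label{eq:force}
\sum_{u\in N(v)}\omega_{uv}(\dot p_u-\dot p_v)=0\quad\mbox{for all }v\in W.
\end{equation}

Let $\partial(A)$ be the number of edges meeting $A$, and let $W'$ be the set of vertices of $W$ of degree at most $\Delta$. Since $\partial(W)\leq(d-\varepsilon)|W|$, we have $|W\setminus W'|\leq2d|W|/\Delta\leq\varepsilon|W|/(2d)$, and so $(d-\delta)|W'|-\partial(W')>0$. Choose $Y\subseteq W'$ to maximise $(d-\delta)|Y|-\partial(Y)$. Then $Y\neq\emptyset$, and comparing $Y$ with its subsets shows that $(F,V\setminus Y)$ is $(d-\delta)$-sparse. In particular the number $b(u)$ of neighbours of $u\in Y$ outside $Y$ is at most $d-1$. Let $Y_0=\{u\in Y:b(u)\leq d-2\}$. From
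\[
(d-\delta)|Y|\geq\partial(Y)=\frac12\sum_{u\in Y}(\deg u+b(u))\geq d|Y\setminus Y_0|
\]
we get $|Y_0|\geq\delta|Y|/d$.

Choose a maximal set of vertices $u_1,\dots,u_m\in Y_0$ with pairwise distances at least $h+6$ in $F[Y]$. Then $m\geq\delta|Y|/(d\Delta^{h+6})$. Pick a neighbour $v_i\in Y$ of each $u_i$, and put
\[
Z_i=(N[v_i]\cap Y)-u_i,\qquad Y'=Y\setminus\bigcup_iZ_i.
\]
By \eqref{eq:force} at $v_i$, every motion which vanishes outside $Y'$ also vanishes at $u_i$. Form $(F',P')$ from $(F,V\setminus Y')$ by joining each $u_i$ to a new pinned vertex. The $m$ new rows lie in the span of the old ones, so $(F',P')$ has $m$ independent stresses. For large $g$ this contradicts Lemma \ref{lem:approx}, once we have checked that $(F',P')$ is $d$-sparse.

Let $A\subseteq Y'$. We may assume that $F[A]$ is connected. For each $Z_i$ adjacent to $A$, choose a vertex $a_i\in A$ with a neighbour in $Z_i$. It is within distance $3$ of $u_i$, so these vertices have pairwise distances at least $h$ in $F[Y]$. Note that $Z_i$ is adjacent to $A$ whenever $u_i\in A$.

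Suppose $|A|\leq h$. Then at most one $Z_i$ is adjacent to $A$. By the girth hypothesis, $F[A]$ is a tree and is joined to $Z_i$ by at most one edge. Every vertex of $A$ has at most $d-1$ other pinned neighbours in $F'$, because $u_i\in Y_0$. Thus $i_{F'}(A|P')\leq(|A|-1)+1+(d-1)|A|=d|A|$.

Suppose $|A|>h$. The balls of radius $\lfloor(h-1)/2\rfloor$ in $F[A]$ about the $a_i$ are disjoint, and each has at least $h/2$ vertices. So at most $2|A|/h$ of the sets $Z_i$ are adjacent to $A$. Each of these indices $i$ accounts for at most $\Delta^2+1$ additional edges, and so
\[
i_{F'}(A|P')\leq(d-\delta)|A|+2(\Delta^2+1)|A|/h\leq d|A|.\qedhere
\]
\end{proof}

Taking $P=\emptyset$ shows, for example, that every $k$-regular graph with $k<2d$ and sufficiently large girth is independent in $\R^d$.

\section{Sparse circuits}

We now determine the circuits of average degree at most $d+2$. We identify graphs with their edge sets, and write $K(X)$ for the complete graph on $X$. A graph $H$ is \emph{closed} if $\cl(H)=H$. It is \emph{$\cR_d$-connected} if it has at least two edges and any two lie in a common circuit; the closure of a circuit is an example. A vertex is \emph{simplicial} if its neighbours form a clique. The standard facts above have the following consequences.

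\begin{enumerate}
\item[(a)] If $v$ has degree $k$ in $H$, then $r(H)-r(H-v)\geq\min\{k,d\}$, with equality when $v$ is simplicial. If $H$ is closed, $k\geq d+1$ and $v$ is not simplicial, then $r(H)-r(H-v)\geq d+1$, by $1$-extension.
\item[(b)] In a closed graph, the union of two cliques with $d$ common vertices is a clique.
\item[(c)] If $v$ has degree $d+1$ in a circuit $C$, then $N_C(v)$ is a clique in $\cl(C-v)$, by $1$-extension. Moreover $r(C)=r(C-v)+d$, so $v$ is simplicial in $\cl(C)$ by (a).
\end{enumerate}

Put
\[
\theta(H)=(d+2)|V(H)|-2r(H).
\]
A circuit $C$ has average degree at most $d+2$ exactly when $\theta(C)\geq2$, and less than $d+2$ exactly when $\theta(C)\geq3$.

A clique tree $T$ is chordal, so it can be built from any of its cliques by adding simplicial vertices. Using (a), we find that gluing two clique trees along $J$ gives the sum of their ranks minus $\binom{|J|}2$. Hence
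\begin{equation}\label{eq:tree}
r(T)=\val(T)\qquad\mbox{and}\qquad\theta(T)=2d+2-w(T).
\end{equation}
In particular $\theta(T)\leq d+4$. If $T$ is not complete then $\theta(T)\leq6$, with equality only for two copies of $K_{d+2}$ sharing an edge.

Our first lemma allows us to pass to subgraphs.

\begin{lem}\label{lem:hered}
Let $H$ be $\cR_d$-connected and let $H'$ be a subgraph with at least one edge. Then $\theta(H')\geq\theta(H)$, and the inequality is strict if $V(H')\neq V(H)$.
\end{lem}

\begin{proof}
Put $\theta_X=(d+2)|X|-2r(H[X])$. It suffices to show that each $X\subsetneq V(H)$ which induces an edge has a proper superset $X'$ with $\theta_{X'}<\theta_X$. Extend a base $B_X$ of $H[X]$ to a base $B$ of $H$. Since $H$ is $\cR_d$-connected, some edge $e$ outside $B\cup H[X]$ has a fundamental circuit $C$ which meets $B_X$. Then $C\setminus H[X]$ is independent, but is pinned dependent when $X$ is pinned. Lemma \ref{lem:pin} gives a set $U$ disjoint from $X$ with $2i_C(U|X)\geq(d+2)|U|+3$. All the edges counted here, except possibly $e$, lie in $B\setminus B_X$. Hence $r(H[X\cup U])\geq r(H[X])+i_C(U|X)-1$, and $\theta_{X\cup U}\leq\theta_X-1$.
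\end{proof}

The next lemma is a form of \cite[Theorem 2.1]{MN}, which builds on \cite{JJ}. We include a short proof.

\begin{lem}\label{lem:onebig}
Let $C$ be a circuit with $\theta(C)\geq3$, in which every vertex except possibly one vertex $z$ has degree at most $d+2$. Then $C$ is rigid.
\end{lem}

\begin{proof}
We use induction on $|V(C)|$. Let $u$ be a vertex of degree $d+1$ and put $N=N(u)$. If $N$ is a clique then $C=K_{d+2}$, so suppose it is not. By (c), each non-adjacent pair $f\subseteq N$ belongs to a circuit $C_f\subseteq C-u+f$. This circuit inherits the degree hypothesis, and $\theta(C_f)\geq3$ by Lemma \ref{lem:hered} applied to $\cl(C)$. So $C_f$ is rigid, and hence so is $C_f-f$.

Call a maximal set of at least $d+2$ vertices which induces a rigid subgraph of $C-u$ a \emph{body}. We have shown that each non-adjacent pair in $N$ lies in a body. A vertex $x\in N-z$ has degree at most $d+1$ in $C-u$, and has at least $d$ neighbours in any body containing it. It therefore lies in at most one body, as two such bodies would share $d$ vertices.

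Let $X$ be a body containing a non-adjacent pair in $N$. If $N\subseteq X$, then $C[X+u]$ is rigid and dependent, so it equals $C$. Otherwise, every vertex of $N\setminus X$ is adjacent to every vertex of $(X\cap N)-z$. The latter vertices have at most one neighbour outside $X$ in $C-u$, so $N\setminus X$ is a single vertex $y$. By maximality $y$ has at most $d-1$ neighbours in $X$. Hence $z\in X\cap N$ and $yz\notin C$, so $y$ lies in a body $X'\neq X$. But $d-1\geq2$ of the at most $d+1$ neighbours of $y$ in $C-u$ lie in $(X\cap N)-z$, and thus outside $X'$. This is a contradiction.
\end{proof}

Regular circuits have no vertex at which a $1$-extension can be undone, and need a different argument. Its second step studies the motions of the $d+2$ neighbours of a vertex. For $d=3$ such spaces of motions were investigated by Cruickshank \cite{Cru}.

\begin{lem}\label{lem:regular}
Let $C$ be a $(d+2)$-regular circuit. Then $C$ is $3$-connected. If $\cl(C)$ has no simplicial vertex, then $\cl(C)=C=K_{d+2,d+2}$.
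\end{lem}

\begin{proof}
Let $p$ be generic and let $\omega$ be the nowhere zero stress of $C$. Suppose that $C-x-y$ is disconnected, and let $A$ be one of its components. The restriction of $\omega$ to the edges meeting $A$ is in equilibrium except at $x$ and $y$. The forces there have zero sum and zero moment, so they can be balanced by a coefficient on $xy$. This coefficient is non-zero as $C$ is a circuit, and so $x$ has at least $d$ neighbours in $A$. Two components now give $\deg x\geq2d>d+2$. Thus $C$ is $3$-connected.

Also, every edge cut of $C$ has at least $d+2$ edges. For a smaller cut would be a star with $d+1$ edges by Lemma \ref{lem:cut}, and moving its centre to the other side would give a cut with one edge, contrary to the same lemma.

Assume now that $H=\cl(C)$ has no simplicial vertex.

\smallskip
\noindent\emph{Step 1: $C$ is closed.}
For every vertex $u$, (a) gives $r(H-u)\leq r(H)-d-1=r(C-u)$, so $H-u=\cl(C-u)$. Suppose that $xy\in H\setminus C$, and let $\omega'$ be a stress of $C+xy$ with $\omega'_{xy}=1$. The stresses of $C+xy$ are spanned by $\omega$ and $\omega'$. For each $u\neq x,y$ we have $xy\in\cl(C-u)$, so there is a scalar $c_u$ such that $\omega'-c_u\omega$ vanishes on the edges at $u$. Adjacent vertices have the same scalar, and $C-x-y$ is connected. We obtain a stress supported on $xy$ alone, which is absurd.

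\smallskip
\noindent\emph{Step 2: for each vertex $v$, the vector $(\omega_{vx})_{x\in N(v)}$ is an affine dependence of the points $p_x$.}
Put $N=N(v)$ and $F=C-v$, so that $F$ is closed and independent. Each motion $\dot p$ of $(F,p)$ defines a symmetric bilinear form $Q$ on $\R^N$, with matrix
\[
Q_{xy}=(p_x-p_y)\cdot(\dot p_x-\dot p_y).
\]
Let $\cQ$ be the space of these forms. A set of pairs $xy\subseteq N$ is independent over $F$ exactly when the functionals $Q\mapsto Q_{xy}$ are linearly independent on $\cQ$. If $\dim\cQ\leq1$ then $r(C\cup K(N))\leq r(F)+1+d=r(C)$, and $v$ is simplicial. Hence $\dim\cQ\geq2$.

Let $a\in\R^N$ be the affine dependence of $p(N)$, which is unique up to scale. Take any $b\in\R^N$ with $\sum b_x=1$, and put $z=\sum b_xp_x$ and $\eta_x=(p_x-z)\cdot\dot p_x$. Expanding gives
\[
Q(a,b)=\sum a_x\eta_x,\qquad Q(b,b)=2\sum b_x\eta_x.
\]
If we move $v$ to $z$, then $C$ still has a non-zero stress, and it is non-zero on some edge at $v$ because $F$ is independent. By equilibrium, its values on the edges at $v$ form a vector $\alpha a+\beta b$ with $(\alpha,\beta)\neq(0,0)$. Pair this stress with $\dot p$, extended by $\dot p_v=0$. The result is
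\begin{equation}\label{eq:ab}
2\alpha Q(a,b)+\beta Q(b,b)=0\quad\mbox{for all }Q\in\cQ.
\end{equation}
Suppose that $Q(a,\cdot)=0$ for all $Q\in\cQ$. For $Q\neq 0$ the value $Q(b,b)$ is then a non-zero polynomial in $z$. Since $p_v$ is generic over the other points, \eqref{eq:ab} gives $\beta=0$ when $z=p_v$, which is the assertion of Step 2.

So suppose that $Q_1(a,\cdot)\neq0$ for some $Q_1\in\cQ$. By \eqref{eq:ab} and homogeneity,
\[
Q_1(a,b)\,Q(b,b)=Q(a,b)\,Q_1(b,b)\quad\mbox{for all }Q\in\cQ\mbox{ and }b\in\R^N.
\]
Thus $Q\mapsto Q(a,\cdot)$ is injective. Taking $Q$ independent of $Q_1$, we see that the linear form $Q_1(a,b)$ divides $Q_1(b,b)$. So there is a fixed non-zero linear form $\sum\lambda_xb_x$ with
\[
Q(b,b)=\Big(\sum\lambda_xb_x\Big)Q(a,b)\quad\mbox{for all }Q\in\cQ.
\]
Write $Q(a,b)=\sum\mu_x(Q)b_x$ and $S=\{x:\lambda_x\neq0\}$. The diagonal of $Q$ is zero, so $\mu_s=0$ for $s\in S$. Therefore
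\[
Q_{yy'}=0,\qquad 2Q_{sy}=\lambda_s\mu_y(Q)\qquad(s\in S,\ y,y'\in N\setminus S).
\]
As $F$ is closed, $N\setminus S$ is a clique. Since $C$ contains no $K_{d+2}$, there are distinct $s,s'\in S$. Since $\dim\cQ\geq2$, there are $y_1,y_2\in N\setminus S$ with $\mu_{y_1},\mu_{y_2}$ linearly independent. Hence $sy_1$ and $sy_2$ are independent over $F$, while for $j=1,2$ there is a circuit $C_j\subseteq F+sy_j+s'y_j$ containing both added edges.

Put $X_j=V(C_j)$. At least $d+2\geq5$ edges of $C$ leave $X_j$, so $2|C_j|\leq2i_C(X_j)+4<(d+2)|X_j|$. Only $y_j$ can have degree more than $d+2$ in $C_j$. By Lemma \ref{lem:onebig}, $C_j$ is rigid, and so $i_F(X_j)\geq d|X_j|-D-1$. Moreover $y_2\notin X_1$, since $sy_2\notin\cl(F+sy_1)\supseteq\cl(C_1)$. Similarly $y_1\notin X_2$. The vertex $s$ has $d+1$ neighbours in $F$, of which at least $d$ lie in each $X_j$. Hence $|X_1\cap X_2|\geq d$, and $i_F(X_1\cap X_2)\leq d|X_1\cap X_2|-D$. Counting the edge $y_1y_2$ as well, we get
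\[
i_F(X_1\cup X_2)\geq i_F(X_1)+i_F(X_2)-i_F(X_1\cap X_2)+1\geq d|X_1\cup X_2|-D-1.
\]
This contradicts the independence of $F+sy_1+sy_2$, and completes Step 2.

\smallskip
\noindent\emph{Step 3: $C=K_{d+2,d+2}$.}
For a set $Y$ of $d+1$ vertices let $[Y]$ be the determinant of the vectors $(1,p_y)$, $y\in Y$. These are irreducible polynomials in $p$, and no two are proportional. By Step 2 and Cramer's rule, $\omega_{vx}/\omega_{vy}=\pm[N(v)-x]/[N(v)-y]$. Multiplying around a cycle $v_1\dots v_k$, with indices modulo $k$, gives
\[
\prod_j[N(v_j)-v_{j+1}]=\pm\prod_j[N(v_j)-v_{j-1}].
\]
By genericity and unique factorisation, $N(v_1)-v_2=N(v_j)-v_{j-1}$ for some $j$, and clearly $j\neq1$. This set contains $v_k$, so $j=k-1$ if the cycle is induced. Thus every induced cycle satisfies
\begin{equation}\label{eq:twins}
N(v_1)-v_2=N(v_{k-1})-v_{k-2}.
\end{equation}
For $k=3$ this says that the ends of an edge in a triangle have the same closed neighbourhood. If $v_1v_2$ were such an edge, then all edges at $v_1$ would lie in triangles and $v_1$ would be simplicial. So $C$ has no triangle. Applying \eqref{eq:twins} to a shortest cycle shows that $C$ has a $4$-cycle. For $k=4$ it says that opposite vertices of any $4$-cycle have the same neighbourhood. So two vertices share a neighbourhood $A$ of size $d+2$, and then any two vertices of $A$ have the same neighbourhood. Hence $C=K_{d+2,d+2}$.
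\end{proof}

Our last lemma uses the random ordering method of Vill\'anyi \cite{Vil}, which Jackson, Jord\'an and Vill\'anyi \cite{JJV} developed for clique covered graphs.

\begin{lem}\label{lem:covered}
Let $H$ be a closed graph with no simplicial vertex, in which every edge lies in a copy of $K_{d+2}$. Then $\theta(H)\leq0$.
\end{lem}

\begin{proof}
Each vertex $v$ lies in two maximal cliques $X,Y$ of size at least $d+2$. By (b) we have $|X\cap Y|\leq d-1$, so $v$ has degree $k\geq d+4$. Also, deleting one vertex from $N(v)$ cannot leave a clique, as (b) would then allow us to enlarge $X$.

Add the vertices of $H$ in a uniformly random order. The number $j$ of neighbours preceding $v$ is uniform on $\{0,\dots,k\}$. Induced subgraphs of $H$ are closed, so by (a) adding $v$ raises the rank by at least $\min\{j,d\}$, and by at least $d+1$ if $j\geq k-1$. The expected increase is at least
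\[
d-\frac{D-2}{k+1}\geq d-\frac{D-2}{d+5}=\frac{d+2}{2}+\frac{d-3}{d+5}\geq\frac{d+2}2.
\]
Summing over $v$ proves the lemma.
\end{proof}

We can now prove the structure theorem.

\begin{thm}\label{thm:structure}
Let $H$ be closed and $\cR_d$-connected, with $\theta(H)\geq2$. Then either $H$ is a clique tree, or $H=K_{d+2,d+2}$ and $\theta(H)=2$.
\end{thm}

\begin{proof}
We use induction on $|V(H)|$. By Lemma \ref{lem:hered} and induction, every closed $\cR_d$-connected subgraph of $H$ with fewer vertices is a clique tree.

\smallskip
\noindent\emph{Case 1: $H$ has a simplicial vertex $v$.}
We show that $H$ is a clique tree. Put $N=N(v)$, so that $|N|\geq d+1$ and $r(H)=r(H-v)+d$. Every component $Z$ of the matroid on $H-v$ contains an edge of $K(N)$, for otherwise $r(H\setminus Z)=r(H)-r(Z)$. The components $Z_1,\dots,Z_k$ with more than one edge are closed, so they are clique trees.

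If $|N|\geq d+2$, then $K(N)$ is $\cR_d$-connected and so $H-v=Z_1$. By (b), $N$ is a block of $Z_1$. Adding $v$ to this block gives the clique tree $H$.

Suppose then that $|N|=d+1$. Put $J_i=V(Z_i)\cap N$ and $j_i=|J_i|\geq2$, and let $m_i$ be the number of pairs in $J_i$ which are not edges of $Z_i$. We have $H=K(N+v)\cup\bigcup_i Z_i$ and
\[
r(H)=r(K_{d+2})+\sum_i\Big(r(Z_i)-\binom{j_i}2+m_i\Big),\qquad |V(H)|=d+2+\sum_i(|V(Z_i)|-j_i)-\iota,
\]
where $\iota\geq0$, with equality exactly when the sets $V(Z_i)\setminus N$ are disjoint. Hence
\[
2\leq\theta(H)=d+4-(d+2)\iota-\sum_i\gamma_i,\qquad\gamma_i=j_i(d+3-j_i)+2m_i-\theta(Z_i).
\]
Each $\gamma_i$ is at least $(2d+2)-(d+4)>0$. It follows that $\iota=0$ and that $\gamma_i\leq d+2$ for all $i$.

Suppose that $m_i>0$, and let $xy\subseteq J_i$ be a pair not in $Z_i$. Then $j_i\geq3$ and $Z_i$ is not complete, so
\[
j_i(d+3-j_i)+2m_i\leq d+2+\theta(Z_i)\leq d+8.
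\]
If $j_i\leq d$, the left side is at least $3d+2$. This forces $d=3$ and $\theta(Z_i)=6$, so $Z_i$ consists of two copies of $K_5$ sharing an edge. If $j_i=d+1$ then $m_i=1$, so $N-x$ and $N-y$ are cliques of $Z_i$. In both cases $x\in X'\setminus X''$ and $y\in X''\setminus X'$ for two blocks $X',X''$ of $Z_i$ with at least $d-1$ common vertices. Since $xy\in H-v$, two applications of (b) show that $X'\cup X''$ is a clique of $H-v$. This clique is $\cR_d$-connected, so $xy\in Z_i$, a contradiction.

Thus each $J_i$ is a clique of $Z_i$, and lies in a block of $Z_i$. If $j_i\geq d$, then (b) makes $v$ adjacent to this whole block, which is impossible as $|N|=d+1$. So $2\leq j_i\leq d-1$, and gluing the $Z_i$ to $K(N+v)$ one at a time shows that $H$ is a clique tree.

\smallskip
\noindent\emph{Case 2: $H$ has no simplicial vertex.}
By Lemma \ref{lem:covered}, some edge of $H$ lies in no $K_{d+2}$. Let $C\subseteq H$ be a circuit through this edge, so that $\cl(C)$ is not a clique tree. Then $V(C)=V(H)$, and $\theta(C)\geq\theta(H)\geq2$. By Case 1, $\cl(C)$ has no simplicial vertex, so $C$ has minimum degree at least $d+2$ by (c). Hence $C$ is $(d+2)$-regular and $\theta(C)=\theta(H)=2$. This gives $H=\cl(C)$, and $H=K_{d+2,d+2}$ by Lemma \ref{lem:regular}.
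\end{proof}

\begin{cor}\label{cor:mad}
Every member of $\cF_d$ is dependent, and every circuit of average degree at most $d+2$ belongs to $\cF_d$. Hence a $\frac{d+2}2$-sparse graph is independent if and only if it is $\cF_d$-free.
\end{cor}

\begin{proof}
If $a$ and $a'$ are affine dependences of the two sides of $K_{d+2,d+2}$, then $\omega_{xy}=a_xa'_y$ is a stress. The other members of $\cF_d$ are dependent by \eqref{eq:tree}. If $C$ is a circuit with $\theta(C)\geq2$, then Theorem \ref{thm:structure} applies to $\cl(C)$. Since $|C|=r(\cl(C))+1$, we get $C\in\cF_d$ from \eqref{eq:tree}.
\end{proof}

For bounded degrees the answer is simpler. The case $d=3$ of the next corollary contains the main theorem of \cite{MN}.

\begin{cor}
A graph of maximum degree at most $d+2$ is independent if and only if it contains no $K_{d+2,d+2}$ and $i(X)\leq d|X|-D$ whenever $|X|\geq d$.
\end{cor}

\begin{proof}
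We must show that a circuit $C\neq K_{d+2,d+2}$ of maximum degree at most $d+2$ is rigid. By Lemma \ref{lem:onebig} we may assume that $C$ is $(d+2)$-regular. If the clique tree $T=\cl(C)$ is not complete then, being chordal, it has two non-adjacent simplicial vertices. So it has two blocks of size at least $d+3$. Now $w(T)\leq2d$ forces $d\leq4$ and all hinges to have size two. This is impossible as $C$ is $3$-connected.
\end{proof}

\section{Linearly constrained rigidity}

We return to looped simple graphs. In \cite{JNT} the passage from pinned to linearly constrained frameworks is made by circuit exchange. We use instead the theorem of Rado \cite{Rado}: linearly independent vectors can be chosen from subspaces $A_1,\dots,A_m$, one from each, if and only if $\dim\sum_{j\in I}A_j\geq|I|$ for all $I$.

\begin{lem}\label{lem:reduce}
Let $t\geq0$ be an integer and let $G=(V,E,L)$ be $d$-sparse, with at least $d-t$ loops at each vertex. Suppose that every $t$-sparse pair $(F,P)$ with $F$ a subgraph of $(V,E)$ is pinned independent. Then $G$ is independent.
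\end{lem}

\begin{proof}
Fix a generic $p$. The simple graph $G_0=(V,E)$ is $t$-sparse, so its rows are independent. The row of a loop at $v$ is an arbitrary vector supported on the columns of $v$. We apply Rado's theorem modulo the span of the edge rows. It shows that $G$ is independent provided that, for each $X\subseteq V$, the number of loops on $X$ is at most
\[
d|X|+\rank R^{pin}(G_0,X,p)-|E|.
\]
Equivalently, the space of stresses of $(G_0,X)$ must have dimension at most $s=d|X|-i_G(X)$.

Since $G$ is $d$-sparse, $s\geq0$ and $i_{G_0}(U|X)\leq t|U|+s$ for all $U\subseteq V\setminus X$. By the deficiency form of Hall's theorem, all but at most $s$ of the edges not inside $X$ can be assigned to an end outside $X$, with at most $t$ edges per vertex. The assigned edges form a $t$-sparse pair with $X$, so their rows in $R^{pin}(G_0,X,p)$ are independent. This gives the required bound.
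\end{proof}

Our main result follows.

\begin{thm}\label{thm:main}
Let $d\geq3$ and let $G$ be a looped simple graph with at least $\lfloor\frac{d-1}2\rfloor$ loops at each vertex. Then $G$ is independent in $\R^d$ if and only if it is $d$-sparse and $\cF_d$-free.
\end{thm}

\begin{proof}
An independent graph is $d$-sparse, and it is $\cF_d$-free by Corollary \ref{cor:mad}. For the converse put $t=d-\lfloor\frac{d-1}2\rfloor\leq\frac{d+2}2$. The underlying simple graph is $t$-sparse and $\cF_d$-free, so it is independent by Corollary \ref{cor:mad}. By Lemma \ref{lem:pin}, every $t$-sparse pair formed from one of its subgraphs is pinned independent. Now apply Lemma \ref{lem:reduce}.
\end{proof}

In terms of rigidity, the theorem reads as follows.

\begin{thm}\label{thm:rigid}
Let $d\geq3$ and $1\leq t\leq d$ be integers with $d\geq2t-2$, and let $G$ be a looped simple graph. Then $G^{[d-t]}$ is rigid in $\R^d$ if and only if $G$ has a $t$-tight, $\cF_d$-free spanning subgraph.
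\end{thm}

\begin{proof}
The added loops are independent, so they extend to a base. Thus $G^{[d-t]}$ is rigid if and only if $H^{[d-t]}$ is independent for some spanning subgraph $H$ of $G$ with $i(V)=t|V|$. Since $d-t\geq\lfloor\frac{d-1}2\rfloor$, Theorem \ref{thm:main} applies.
\end{proof}

For fixed $d$, the greedy algorithm therefore decides rigidity in this range in deterministic polynomial time. We next show that no theorem of the same form holds with fewer loops.

\begin{thm}\label{thm:sharp}
Let $d\geq3$ and $0\leq k<\lfloor\frac{d-1}2\rfloor$. There is no finite family $\cF$ of looped simple graphs such that, among graphs with at least $k$ loops at each vertex, the independent graphs are exactly those which are $d$-sparse and $\cF$-free.
\end{thm}

\begin{proof}
Note that $k\leq\frac{d-3}2$. Let $G_1=K_{d+2}^{[k]}$. Form $G_{m+1}$ from $G_m$ by replacing an edge $xy$ with a copy of $K_{d+2}-xy$ on $x$, $y$ and $d$ new vertices, and adding $k$ loops at each new vertex. Any $j$ new vertices contribute at most $j(j+3)/2+kj\leq dj$ edges and loops to an induced subgraph, so every $G_m$ is $d$-sparse.

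We claim that the rows of $G_m$ have a unique dependence up to scale, and that it is non-zero on every edge. For $m=1$ this holds because $G_1-e$ is independent for each edge $e$, by Theorem \ref{thm:main}.

For the inductive step, consider the infinitesimal rotations fixing $p_x$ and $p_y$. They form a space of dimension $\binom{d-1}2$. The velocities they induce at $j\leq d-1$ new vertices form a space of dimension $j(2d-3-j)/2\geq jk$, and at all $d$ new vertices a space of dimension $\binom{d-1}2\geq dk$. By Rado's theorem, the new loops impose independent conditions on these rotations. Applying a rotation to the new vertices alone preserves all edge constraints and all old loop constraints. Hence every row dependence of $G_{m+1}$ vanishes on the new loops. On the new edges it must then agree with a multiple of the stress of $K_{d+2}$. Subtracting this multiple gives a bijection with the row dependences of $G_m$, and the claim follows.

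If $\cF$ existed, each $G_m$ would contain a member of $\cF$. For large $m$ this member would be contained in $G_m-e$ for some edge $e$. But $G_m-e$ is independent and has $k$ loops at each vertex.
\end{proof}

When there are no short cycles, all the obstructions disappear and one loop per vertex is enough. The girth of a looped simple graph means the girth of its underlying simple graph.

\begin{thm}\label{thm:girth}
For each $d\geq 3$ there is an integer $g$ such that a looped simple graph of girth at least $g$, with at least one loop at each vertex, is independent in $\R^d$ if and only if it is $d$-sparse.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:reduce} with $t=d-1$, using Theorem \ref{thm:pingirth} with $\varepsilon=1$.
\end{proof}

As in Theorem \ref{thm:rigid}, it follows that for such girth and all $t<d$, the graph $G^{[d-t]}$ is rigid if and only if $G$ has a $t$-tight spanning subgraph. The last loop cannot be dropped, since loopless $2d$-regular graphs of any girth are $d$-sparse and dependent.

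Finally we consider global rigidity. A framework $(G,p,q)$ is \emph{globally rigid} if $p$ is the only placement with the same edge lengths and the same values $q_\ell\cdot p_v$. The graph $G$ is \emph{redundantly rigid} if it remains rigid when any edge or loop is deleted. The next theorem was conjectured in \cite[Section 4]{JNT} for graphs with $\lfloor d/2\rfloor$ loops at each vertex.

\begin{thm}\label{thm:global}
Let $(G,p,q)$ be a generic linearly constrained framework in $\R^d$ with at least one loop at each vertex. Then it is globally rigid if and only if each connected component of $G$ is a single vertex with at least $d$ loops or is redundantly rigid.
\end{thm}

\begin{proof}
Guler, Jackson and Nixon \cite{GJN} proved that the condition is necessary for every generic linearly constrained framework in $\R^d$.

For sufficiency we may assume that $G$ is connected and redundantly rigid. Let $p'$ be a placement with the same measurements as $p$, and let $\ell$ be a loop at a vertex $v$. Let $\mathbb K$ be the field generated over $\mathbb Q$ by the normals of the other loops, and let $f$ be the polynomial map over $\mathbb K$ which lists the measurements of $G-\ell$. As $G-\ell$ is rigid, the Jacobian of $f$ has rank $d|V|$, so $\mathbb K(f(p))$ has transcendence degree $d|V|$ over $\mathbb K$. Since $f(p')=f(p)$, the $d|V|$ coordinates of $p'$ are algebraic over $\mathbb K(f(p))\subseteq\mathbb K(p)$. The coordinates of $q_\ell$ are therefore algebraically independent over $\mathbb K(p,p')$. So $q_\ell\cdot(p'_v-p_v)=0$ forces $p'_v=p_v$. Every vertex has a loop, and hence $p'=p$.
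\end{proof}

\section{Open questions}

Two problems remain beyond the reach of our arguments.
\\[1mm]
1. We have not characterised independence for arbitrary graphs with fewer than $\lfloor\frac{d-1}2\rfloor$ loops per vertex. Theorem \ref{thm:sharp} rules out a finite list of obstructions, but not a characterisation of another kind. With no loops the problem includes bar-joint rigidity in $\R^d$. Is there a deterministic polynomial time algorithm, for each fixed $d$, when every vertex has at least one loop? The first open case is $d=5$.
\\[1mm]
2. The girth supplied by the proof of Theorem \ref{thm:girth} grows very quickly with $d$. The graph $K_{d+2,d+2}^{[1]}$ shows that girth four is not enough when $d\geq4$. Is girth five enough in every dimension?

\end{document}
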